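\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\bn}{\mathbb N}
\newcommand{\cG}{\mathcal G}
\newcommand{\bi}{\boldsymbol{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\snorm}[1]{\lVert #1\rVert_{\mathrm s}}
\newcommand{\tnorm}[1]{\lvert\mspace{-1mu}\lvert\mspace{-1mu}\lvert
  #1\rvert\mspace{-1mu}\rvert\mspace{-1mu}\rvert}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\coo}{\mathrm{c}_{00}}
\newcommand{\vare}{\varepsilon}
\newcommand{\varf}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Renorming greedy bases by infimal convolution}
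\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Greedy bases, democratic bases, renorming, infimal convolution}
\subjclass[2020]{41A65, 46B03, 46B15}

\begin{abstract}
  Dilworth, Kutzarova, Odell, Schlumprecht and Zs\'ak showed that a
  greedy basis is $(1+\vare)$-democratic in a suitable equivalent
  norm, and that under extra hypotheses, such as bidemocracy, it can
  be made $(1+\vare)$-greedy. We derive these results from a single
  norm and one elementary inequality. The norm is the infimal
  convolution of a large multiple of the given norm with its symmetric
  majorant. The extra hypotheses turn out to be unnecessary: every
  greedy basis can be made normalized, $1$-unconditional and
  $(1+\vare)$-greedy, which solves a problem of those authors. A
  bidemocratic basis becomes $1$-bidemocratic in the same norm.
\end{abstract}

\maketitle

\section{Introduction}

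Suppose that a vector has to be described using only $m$ elements of a
given basis. To be precise, let $X$ be a real Banach space with a
Schauder basis $(e_i)$ satisfying
$0<\inf\norm{e_i}\leq\sup\norm{e_i}<\infty$. For $x=\sum x_ie_i$ put
$\supp(x)=\{i:x_i\neq0\}$. No $m$-term description of $x$ has error
below
\[
\sigma_m(x)=\inf\big\{\norm{x-b}:\ b\in X,\ \abs{\supp(b)}\leq m\big\}.
\]
The greedy algorithm simply keeps the largest coefficients. It selects
a set $G$ of $m$ indices with $\abs{x_i}\geq\abs{x_j}$ for $i\in G$,
$j\notin G$, and returns $\cG_m(x)=\sum_{i\in G}x_ie_i$. The basis is
\emph{$C$-greedy} if $\norm{x-\cG_m(x)}\leq C\sigma_m(x)$ for all $x$,
all $m$ and all such $G$.

Two other properties of bases are relevant. Write
$\bi_A=\sum_{i\in A}e_i$ for finite $A\subset\bn$, and interpret
moduli of vectors and inequalities between vectors coordinatewise. The
basis is \emph{$K$-unconditional} if $\abs{x}\leq\abs{y}$ implies
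$\norm{x}\leq K\norm{y}$. It is \emph{$\Delta$-democratic} if
$\abs{B}\leq\abs{A}$ implies $\norm{\bi_B}\leq\Delta\norm{\bi_A}$.
Constants are dropped from these terms when their values do not
matter. The three notions are linked by a theorem of S.~V.~Konyagin
and V.~N.~Temlyakov.

\begin{thm}[{\cite[Theorem~1]{KT}}]
  \label{thm:kt}
  The greedy bases are exactly those that are both unconditional and
  democratic.
\end{thm}

F.~Albiac and P.~Wojtaszczyk~\cite{AW} asked how far the greedy and
democracy constants can be lowered by passing to an equivalent norm.
The value~$1$ is not always attainable: by~\cite{DOSZ}, neither the
Haar system of dyadic $H_1$ nor the unit vector basis of Tsirelson's
space can be made $1$-democratic. S.~J.~Dilworth, D.~Kutzarova,
E.~Odell, Th.~Schlumprecht and A.~Zs\'ak proved that every greedy
basis can be made normalized, $1$-unconditional and
$(1+\vare)$-democratic, and therefore $(2+\vare)$-greedy
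\cite[Theorem~10]{DKOSZ}. They reached the greedy constant $1+\vare$
for bidemocratic bases \cite[Theorem~4]{DKOSZ}, and for bases whose
fundamental function satisfies a condition of nearly linear growth
\cite[Theorem~11]{DKOSZ}. The general case was left as a problem (see
their Introduction and Problem~15).

More recently, F.~Albiac, J.~L.~Ansorena, M.~Berasategui and
P.~M.~Bern\'a~\cite{AABB} found $1$-greedy renormings for bidemocratic
unconditional bases with a suitably regular fundamental function,
including the Haar system of $L_p[0,1]$, $1<p<\infty$. The
bidemocratic isometric problem is also the subject of a preprint of
A.~Marcos and J.~L.~Ansorena~\cite{MA}, whose full text we have not
seen. For arbitrary greedy bases we know of no earlier improvement on
the constant $2+\vare$.

The purpose of this note is to give a short proof of the following
statement. It contains Theorems~10 and~11 of~\cite{DKOSZ} and, in view
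of Theorem~\ref{thm:kt}, solves the problem just mentioned.

\begin{mainthm}
  \label{main:general}
  Suppose that $(e_i)$ is an unconditional, democratic basis of $X$
  and that $\vare>0$. Then $X$ has an equivalent norm in which $(e_i)$
  is normalized, $1$-unconditional, $(1+\vare)$-democratic and
  $(1+\vare)$-greedy.
\end{mainthm}

A few more lines give Theorem~4 of~\cite{DKOSZ} as well. Bidemocracy
is defined in Section~\ref{sec:bidem}.

\begin{mainthm}
  \label{main:bidem}
  If $(e_i)$ is unconditional and bidemocratic, then the norm in
  Theorem~\ref{main:general} can be chosen to make it
  $1$-bidemocratic too.
\end{mainthm}

The idea of mixing the given norm with a symmetric one is already
present in~\cite{DOSZ} and~\cite{DKOSZ}. Those papers, and
also~\cite{AABB}, define new norms as suprema involving weighted
averages of the coefficients over finite sets. Such averages are
uniformly bounded only for bidemocratic bases. For other bases,
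\cite[Lemma~9]{DKOSZ} produces enough usable sets by an iterated
selection of norming functionals, and \cite[Theorem~11]{DKOSZ} further
requires two regularizations of the fundamental function. We use
instead a symmetric norm that lies \emph{above} the given one, and we
take an \emph{infimum}. The result is automatically an equivalent
norm, and the proof of Theorem~\ref{main:general} needs no
functionals, no selection process and no regularity of the fundamental
function.

Theorems~\ref{main:general} and~\ref{main:bidem} are proved from the
definitions in Sections~\ref{sec:general} and~\ref{sec:bidem}.
Section~\ref{sec:constant} is a supplement, which shows that our norm
achieves $(1+\vare)$-democracy with an equivalence constant of the
best possible order.

\section{The general case}
\label{sec:general}

This section contains the whole proof of Theorem~\ref{main:general}.
As usual, we first pass to the equivalent norm
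$\sup_{\abs{\lambda_i}\leq1}
\big\lVert\sum\lambda_ix_ie_i/\norm{e_i}\big\rVert$. We may thus
assume that $(e_i)$ is normalized, $1$-unconditional and
$\Delta$-democratic for some~$\Delta$.

On the space $\coo$ of finitely supported vectors consider the
symmetric majorant
\[
\snorm{z}=\sup_{\pi}\Big\lVert\sum z_ie_{\pi(i)}\Big\rVert ,
\]
where $\pi$ runs over the permutations of $\bn$. This is a
$1$-unconditional, permutation invariant norm with
$\norm{z}\leq\snorm{z}\leq\sum\abs{z_i}$. By democracy,
\begin{equation}
  \label{eq:dem}
  \snorm{\bi_D}\leq\Delta\norm{\bi_D}\qquad\text{for every finite }
  D\subset\bn .
\end{equation}
Given $R\geq1$, define for $x\in X$
\begin{equation}
  \label{eq:norm}
  \tnorm{x}=\inf\big\{R\norm{y}+\snorm{z}:\ x=y+z,\ y\in X,\
  z\in\coo\big\}.
\end{equation}
(This infimal convolution is an instance of Peetre's $K$-functional;
see \cite[Section~3.1]{BL}.) It is homogeneous and subadditive, and
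$\norm{x}\leq\tnorm{x}\leq R\norm{x}$, so it is an equivalent norm. We
also have $\tnorm{z}\leq\snorm{z}$ on $\coo$, whence $\tnorm{e_i}=1$.
Multiplying coordinates by scalars of modulus at most~$1$ increases
neither $\norm{y}$ nor $\snorm{z}$, so $(e_i)$ is $1$-unconditional
for $\tnorm{\cdot}$.

The next lemma is the main step. When $R$ is large, a block of equal
coefficients can be transferred entirely to the symmetric part $z$ at
little cost, and there it can be moved freely.

\begin{lem}
  \label{lem:exchange}
  Let $\vare>0$ and $R\geq\max\{1,\Delta(1+\vare)/\vare^2\}$. If
  $w\in X$, and $A,B$ are finite sets disjoint from $\supp(w)$ with
  $\abs{B}\leq\abs{A}$, then
  \begin{equation}
    \label{eq:exchange}
    \tnorm{w+\bi_B}\leq(1+\vare)\tnorm{w+\bi_A}.
  \end{equation}
\end{lem}

\begin{proof}
  Let $w+\bi_A=y+z$ with $z\in\coo$, and let $P$ be the coordinate
  projection onto $\supp(w)$. Then $w+\bi_B=Py+(Pz+\bi_B)$. Some
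  permutation of $A\cup B$ maps $B$ into $A$, so
  \begin{equation}
    \label{eq:move}
    \tnorm{w+\bi_B}\leq R\norm{Py}+\snorm{Pz+\bi_B}
    \leq R\norm{Py}+\snorm{Pz+\bi_A}.
  \end{equation}
  Put $D=\{i\in A:(1+\vare)\abs{z_i}<1\}$, so that
  \[
  \abs{Pz+\bi_A}\leq(1+\vare)\abs{z}+\bi_D .
  \]
  For $i\in D$ we have $\abs{y_i}=\abs{1-z_i}>\frac{\vare}{1+\vare}$.
  Hence, by~\eqref{eq:dem},
  \[
  \snorm{\bi_D}\leq\Delta\norm{\bi_D}
  \leq\Delta\tfrac{1+\vare}{\vare}\norm{y}\leq\vare R\norm{y}.
  \]
  Substituting the last two displays into~\eqref{eq:move} gives
  \[
  \tnorm{w+\bi_B}\leq R\norm{y}+(1+\vare)\snorm{z}+\vare R\norm{y}
  =(1+\vare)\big(R\norm{y}+\snorm{z}\big).
  \]
  Now take the infimum over all decompositions.
\end{proof}

Inequality~\eqref{eq:exchange} is a form of Property~(A) of Albiac and
Wojtaszczyk. The passage from it to the greedy inequality, which we
include below, is their argument (\cite[Theorem~3.4]{AW}; see also
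\cite[Theorem~2]{DKOSZ}).

\begin{proof}[Proof of Theorem~\ref{main:general}]
  Take the norm~\eqref{eq:norm} with $R$ as in
  Lemma~\ref{lem:exchange}. We have seen that $(e_i)$ is normalized
  and $1$-unconditional in it. The case $w=0$ of the lemma says that
  $(e_i)$ is $(1+\vare)$-democratic.

  Let $x\in X$ and $\cG_m(x)=\sum_{i\in G}x_ie_i$, and let $b$ be a
  vector whose support $S$ has at most $m$ elements. Set
  \[
  A=G\setminus S,\qquad B=S\setminus G,\qquad
  t=\min_{i\in G}\abs{x_i},\qquad w=\sum_{i\notin G\cup S}x_ie_i .
  \]
  We may assume $t>0$, since otherwise $x=\cG_m(x)$. We have
  $\abs{B}\leq\abs{A}$, as well as
  $\abs{x-\cG_m(x)}\leq\abs{w+t\bi_B}$ and
  $\abs{w+t\bi_A}\leq\abs{x-b}$. The lemma, applied to $w/t$, yields
  \[
  \tnorm{x-\cG_m(x)}\leq\tnorm{w+t\bi_B}
  \leq(1+\vare)\tnorm{w+t\bi_A}\leq(1+\vare)\tnorm{x-b}.\qedhere
  \]
\end{proof}

\section{Bidemocratic bases}
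\label{sec:bidem}

We turn to Theorem~\ref{main:bidem}. Let $(e_i^*)$ be the coordinate
functionals, write $\bi_A^*=\sum_{i\in A}e_i^*$, and define the
\emph{fundamental function} and its dual by
\[
\varf(n)=\sup_{\abs{A}\leq n}\norm{\bi_A},\qquad
\varf^*(n)=\sup_{\abs{A}\leq n}\norm{\bi_A^*}^* .
\]
For a $1$-unconditional basis both suprema may be restricted to
$\abs{A}=n$. Following~\cite{DKKT}, call $(e_i)$
\emph{$\Gamma$-bidemocratic} if $\varf(n)\varf^*(n)\leq\Gamma n$ for
all~$n$. Such a basis is $\Gamma$-democratic, because for $\abs{A}=n$
the inequality $n\leq\varf^*(n)\norm{\bi_A}$ gives
$\varf(n)\leq\Gamma\norm{\bi_A}$.

The only further ingredient is the classical averaging argument for
symmetric bases (compare \cite[Proposition~3.a.6]{LT}).

\begin{proof}[Proof of Theorem~\ref{main:bidem}]
  Bidemocracy is preserved by equivalent norms, so we may assume that
  $(e_i)$ is normalized, $1$-unconditional and $\Gamma$-bidemocratic.
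  Take the norm~\eqref{eq:norm} with $R$ as in
  Lemma~\ref{lem:exchange} and $R\geq\Gamma$.

  Let $\abs{A}=n\geq1$. Then
  $\tnorm{\bi_A}\leq\snorm{\bi_A}=\varf(n)$. Averaging $z\in\coo$ over
  the $n$ cyclic shifts of $A$ does not increase $\snorm{z}$, and
  produces a vector equal to $\frac1n\bi_A^*(z)$ at each point of~$A$.
  This gives the first of the inequalities
  \[
  \tfrac{\varf(n)}{n}\abs{\bi_A^*(z)}\leq\snorm{z}\quad(z\in\coo),
  \qquad
  \tfrac{\varf(n)}{n}\abs{\bi_A^*(y)}\leq R\norm{y}\quad(y\in X),
  \]
  and the second holds because $R\geq\Gamma$. Adding them, we get
  $\tnorm{\bi_A^*}^*\leq n/\varf(n)$. So the product of the two
  fundamental functions of $\tnorm{\cdot}$ at $n$ is at most~$n$.
\end{proof}

In particular, we recover the applications in
\cite[Corollaries~5 and~12]{DKOSZ}. Theorem~\ref{main:bidem} covers
the Haar system of $L_p[0,1]$ for $1<p<\infty$, and
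Theorem~\ref{main:general} covers the Haar system of dyadic $H_1$ and
the unit vector basis of Tsirelson's space.

\section{The equivalence constant}
\label{sec:constant}

The $(1+\vare)$-democratic norm of~\cite{DKOSZ} has an equivalence
constant of order $1/\vare$. The remark following Theorem~10 there
notes that order $\log(1/\vare)$ suffices for Tsirelson's space, and
that in general the constant cannot stay bounded. By using all level
sets of $y$ in Lemma~\ref{lem:exchange}, we obtain the logarithmic
order for every greedy basis.

\begin{prop}
  \label{prop:upper}
  Let $(e_i)$ be normalized, $1$-unconditional and
  $\Delta$-democratic. Let $\vare>0$, $L=\Delta\log(1+1/\vare)$ and
  $R\geq1$. In the norm~\eqref{eq:norm} the basis is
  $(1+\vare)$-democratic if $R\geq L$, and $(1+\vare)$-greedy if
  $R\geq(1+1/\vare)L$.
\end{prop}

\begin{proof}
  Take $w,A,B,y,z,P$ as in Lemma~\ref{lem:exchange} and its proof, and
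  note that~\eqref{eq:move} holds for every $R\geq1$. Put
  \[
  \eta=\tfrac{\vare}{1+\vare},\qquad
  D_t=\{i\in A:\abs{y_i}>t\},\qquad v=\int_\eta^1\bi_{D_t}\,dt .
  \]
  For $i\in A$ we have
  $v_i\geq\min\{\abs{y_i},1\}-\eta\geq\frac1{1+\vare}-\abs{z_i}$, so
  $\abs{Pz+\bi_A}\leq(1+\vare)(\abs{z}+v)$. By~\eqref{eq:dem},
  $\snorm{\bi_{D_t}}\leq\Delta\norm{y}/t$, and integration gives
  $\snorm{v}\leq L\norm{y}$. Thus~\eqref{eq:move} implies
  \[
  \tnorm{w+\bi_B}\leq R\norm{Py}+(1+\vare)\big(L\norm{y}+\snorm{z}\big).
  \]
  If $w=0$, then $Py=0$, and~\eqref{eq:exchange} follows when
  $R\geq L$. For general $w$ it follows when
  $(1+\vare)L\leq\vare R$. We conclude as in the proof of
  Theorem~\ref{main:general}.
\end{proof}

No other renorming does better for democracy, up to a constant factor.
Consider the Schreier space, which is the completion of $\coo$ under
\[
\norm{x}=\sup\Big\{\sum_{i\in F}\abs{x_i}:\ \abs{F}\leq\min F\Big\}.
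\]
Its unit vector basis is normalized, $1$-unconditional and
$2$-democratic, and $\varf(n)=n$. The following is a quantitative
version, for this space, of the obstruction to $1$-democracy found
in~\cite{DOSZ}.

\begin{prop}
  \label{prop:lower}
  Let $r\in\bn$ and $0\leq\vare\leq2^{-r-1}$. Let $N$ be a norm on the
  Schreier space with $\norm{\cdot}\leq N\leq R\norm{\cdot}$ in which
  the unit vector basis is $(1+\vare)$-democratic. Then $R\geq r/4$.
\end{prop}

\begin{proof}
  The fundamental function $\psi$ of $N$ is subadditive and
  $\psi(n)\geq n$, so $\psi(n)/n$ converges to some $a\geq1$. For
  $n\in\bn$ and $0\leq k<r$ let $A_k=[2^kn,2^{k+1}n)\cap\bn$, and let
  $A$ be the union of these sets. Choose a functional $f$ of $N$-norm
  one with $f(\bi_A)=N(\bi_A)\geq(1-\vare)\psi(\abs{A})$. Since
  $\vare\abs{A}\leq n/2\leq\abs{A_k}/2$, we have, as $n\to\infty$,
  \begin{align*}
    f(\bi_{A_k})&\geq(1-\vare)\psi(\abs{A})-\psi(\abs{A}-\abs{A_k})\\
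    &=a\big(\abs{A_k}-\vare\abs{A}\big)+o(n)
    \geq\tfrac12\abs{A_k}+o(n).
  \end{align*}
  The vector $x=\sum_k\bi_{A_k}/\abs{A_k}$ satisfies
  $0\leq x_i\leq2/i$, and so $\norm{x}\leq2$. Therefore
  $2R\geq N(x)\geq f(x)\geq r/2+o(1)$.
\end{proof}

\section{Open problems}

For $(1+\vare)$-greedy renormings, which are in particular
$(1+\vare)$-democratic, Propositions~\ref{prop:upper}
and~\ref{prop:lower} place the worst-case equivalence constant between
the orders $\log(1/\vare)$ and $\vare^{-1}\log(1/\vare)$.

\begin{problem}
  Fix $\Delta\geq2$. As $\vare\to0$, what is the order of the least
  $R$ such that every normalized, $1$-unconditional,
  $\Delta$-democratic basis is $(1+\vare)$-greedy in some
  $R$-equivalent norm?
\end{problem}

Lemma~\ref{lem:exchange} depends on the inequality
$\norm{Py}\leq\norm{y}$, so it does not apply to conditional bases.
Recall that a basis is \emph{$C$-almost greedy} if
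$\norm{x-\cG_m(x)}\leq C\norm{x-\sum_{i\in S}x_ie_i}$ whenever
$\abs{S}=m$. The next question is part of \cite[Question~4.1]{AAT}. It
has a positive answer for bidemocratic bases by
\cite[Theorem~3.5]{AABB}.

\begin{problem}
  Given $\vare>0$, can every almost greedy basis be made
  $(1+\vare)$-almost greedy by renorming?
\end{problem}

\end{document}
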